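# Unbounded thrust and optimal efficiency of the superradiant black hole rocket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact thrust exerted by a charged scalar field on a Reissner–Nordström black hole inside a spherical perfect mirror with an arbitrary aperture. In the probe approximation the stationary thrust has no maximum: for a mirror with small holes it has a simple pole in the mirror radius, whose residue we compute. The best thrust-to-power ratio at large thrust is exactly $\sqrt{1-(\mathsf m r_+/\mathsf eQ)^2}$. No aperture exceeds it, and a perforated mirror enclosing a lossless medium comes arbitrarily close.

## I. Introduction

A charged boson scattered by a charged black hole is amplified when its energy is below its electrostatic energy at the horizon [1,2]. A closed mirror repeats the amplification and produces a black hole bomb [3], whose charged version is well studied [4,5].

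Acito, Grandi and Pisani [6] proposed to turn this effect into a rocket. They placed a hemispherical mirror around a charged black hole in a thermal bath and evaluated the force numerically. They found finite peaks as a function of the mirror radius, and suggested tuning to a peak to maximize the thrust. Other mirror shapes were left open, as was the combination with the Hawking-driven engine of [7]. We know of no later calculation of this thrust.

Two questions remain: how large can the thrust be, and how much power must be spent on it? This note answers both analytically.

1. We obtain the thrust $\vec F$ and the power $P$ for any aperture, including Hawking emission, in Eq. (17). The flat-space "background force" that is subtracted in [6] turns out to be exactly zero.
2. We show that the thrust of a stable rocket is unbounded for every nonextremal black hole that superradiates a massive scalar. Its divergence is given by Eq. (27).
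3. We show that the optimal value of $|\vec F|/P$ at large thrust is $\sqrt{1-(\mathsf m r_+/\mathsf eQ)^2}$, in Eqs. (19) and (28).

The general construction places a lossless medium inside the mirror. For small black holes, an empty mirror with one hole already gives unbounded thrust.

Several ingredients have precedents. The relation between emission and absorption is known for black holes [8] and for amplifying media, whose emission diverges at the laser threshold [9]. Trace formulas for self-propulsion are known for passive bodies [10,11]. Tapping a bomb for power was suggested in [3], and our treatment of small holes follows the idea of [12]. A thrust-to-power bound for gravitational wave sources, approached by phased arrays, was given in [13].

## II. The setup

We use units $G=c=\hbar=k_B=1$. The background has $0<Q<M$, gauge potential $-(Q/r)\,dt$, and metric

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad \Delta\equiv r^2f=r^2-2Mr+Q^2=(r-r_+)(r-r_-).\tag{1}$$

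Its temperature is $T_H=f'(r_+)/4\pi$. A probe scalar has charge $\mathsf e>0$ and mass $\mathsf m>0$. We define

$$V=\frac{\mathsf eQ}{r},\qquad \omega_s=\frac{\mathsf eQ}{r_+},\qquad k_s=\sqrt{\omega_s^2-\mathsf m^2},\tag{2}$$

and assume $\omega_s>\mathsf m$, so that there is a superradiant band $\mathsf m<\omega<\omega_s$.

The mirror is the sphere $r=r_0$ with an arbitrary open set, the *aperture*, removed. The field vanishes on the mirror. We also allow a lossless *filler*, which replaces $\mathsf m^2$ by $\mathsf m^2+W(r)$. Here $W\ge0$ is bounded and supported in a compact subinterval of $(r_+,r_0)$. The rocket of [6] has $W=0$ and the northern hemisphere as aperture.

The system sits in an isotropic bath with temperature $T\geq0$ and chemical potential $\mu$, where $|\mathsf e\mu|<\mathsf m$. As in [6], the thrust is minus the stationary momentum flux at infinity.

Brackets and norms refer to $L^2(S^2)$, and $C$ denotes positive constants that may change from line to line.

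## III. Scalar modes in an open cavity

For $\Phi=e^{-i\omega t}R_\ell(r)Y_{\ell m}$, the Klein–Gordon equation is

$$(\Delta R_\ell')'=U_\ell R_\ell,\qquad U_\ell=\ell(\ell+1)+r^2(\mathsf m^2+W)-\frac{r^2(\omega-V)^2}{f}.\tag{3}$$

Frequencies $\omega>\mathsf m$ describe particles, and $\omega<-\mathsf m$ describe antiparticles.

A *free mode* is a nonzero solution that vanishes on the mirror and has no wave coming in from the horizon or from infinity. We call the rocket *stable* if it has no free mode with $\operatorname{Im}\omega>0$ or with real $|\omega|>\mathsf m$. A stationary thrust makes sense only in that case.

A growing free mode decays at both ends, so integration by parts gives

$$\int\frac{r^2}{f}(\omega-V)^2|\Phi|^2\,dr\,d\Omega>0 .\tag{4}$$

The imaginary part of (4) implies $0<\operatorname{Re}\omega<\omega_s$, and its real part implies $\operatorname{Im}\omega<\omega_s$. Let $\mathcal D$ be a small closed disc of radius $\varrho$ around $\omega_s$. Let $\mathcal K$ be the union of $\mathcal D$ and the square $0\le\operatorname{Re}\omega,\operatorname{Im}\omega\le\omega_s$, with the branch point $\omega=\mathsf m$ removed. All growing modes lie in $\mathcal K$.

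### A. Boundary conditions at the horizon

With $dx=dr/f$, the ingoing solution is

$$u_\ell\simeq\frac{e^{-i\kappa x}}{r_+},\qquad \kappa=\omega-\omega_s .\tag{5}$$

For real $\omega$ its conserved flux is $\Delta\operatorname{Im}(\bar u_\ell u_\ell')=-\kappa$.

### B. Boundary conditions at infinity

Outside the mirror,

$$U_\ell=\ell(\ell+1)-k^2r^2+\lambda r+O(1+|\omega|^2),\qquad \lambda=2\omega(\mathsf eQ-M\omega),\tag{6}$$

where $k^2=\omega^2-\mathsf m^2$. We take $\operatorname{Im}k>0$ in the upper half plane, so a real $k$ has the sign of $\omega$. The outgoing solution is

$$v_\ell\simeq r^{-1-i\eta}e^{ikr},\tag{7}$$

with a Coulomb parameter $\eta$ independent of $\ell$. For real $|\omega|>\mathsf m$ its flux is $\Delta\operatorname{Im}(\bar v_\ell v_\ell')=k$.

### C. Matching at the mirror

From now on, radial functions without an argument are evaluated at $r_0$. Dropping the index $\ell$ denotes the corresponding diagonal operator on $L^2(S^2)$. Define

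$$\Lambda_\ell=\Lambda^-_\ell+\Lambda^+_\ell,\qquad \Lambda^-_\ell=\frac{\Delta u_\ell'}{u_\ell},\qquad \Lambda^+_\ell=-\frac{\Delta v_\ell'}{v_\ell}.\tag{8}$$

For real $|\omega|>\mathsf m$ with $\omega\ne\omega_s$, the two fluxes give

$$\operatorname{Im}\Lambda_\ell=-\alpha_\ell-\beta_\ell,\qquad \alpha_\ell=\frac{\kappa}{|u_\ell|^2},\qquad\beta_\ell=\frac{k}{|v_\ell|^2}.\tag{9}$$

Appendix A proves two estimates, both uniform for $r_0$ in a compact interval beyond the filler. First, on $\mathcal K$ and on bounded sets of real $|\omega|>\mathsf m$, all large $\ell$ satisfy

$$\Lambda^\pm_\ell=\sqrt\Delta\,(\ell+\tfrac12)+O(1),\qquad\text{and for real }\omega,\quad |u_\ell|^{-2}+|\beta_\ell|\le Ce^{-\ell/C}.\tag{10}$$

Second, there is an integer $L\le C(1+|\omega|)$ such that, at all the frequencies covered by (9),

$$\operatorname{Re}\Lambda_\ell\ge1,\qquad|\alpha_\ell|\le Ce^{-\ell/C}\qquad\text{for }\ell\ge L.\tag{11}$$

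Let $\psi$ be the value of the field on the sphere $r=r_0$. Finite local energy requires $\psi$ to lie in the $H^{1/2}$ closure of the smooth functions supported in the aperture. For a source $\varphi$, let $\mathcal G\varphi$ be the function in this space that solves $\Lambda\psi=\varphi$ on the aperture.

By (10), $\Lambda$ is a positive first-order operator plus a bounded one. The Fredholm alternative then shows that $\mathcal G$ exists whenever there is no free mode. Equation (9) gives

$$\mathcal G-\mathcal G^\dagger=2i\,\mathcal G(\alpha+\beta)\mathcal G^\dagger .\tag{12}$$

It also excludes real free modes with $k\kappa>0$, since $\alpha+\beta$ then has a definite sign.

Now send in amplitudes $a$ from the horizon and $c$ from infinity. The field is

$$\bar u(r)a+\frac{u(r)}{u}(\psi-\bar ua)\quad(r<r_0),\qquad\quad \bar v(r)c+v(r)b\quad(r>r_0),$$

where $b=v^{-1}(\psi-\bar vc)$. Continuity of the radial derivative on the aperture reads $\Lambda\psi=-2i(\kappa u^{-1}a+kv^{-1}c)$. Therefore

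$$b=Sc-2i\kappa\,\mathcal Ta,\qquad S=-v^{-1}(1+2i\mathcal G\beta)\bar v,\qquad \mathcal T=v^{-1}\mathcal G\,u^{-1}.\tag{13}$$

Using $\beta|v|^2=k$, we find

$$SS^\dagger=1+v^{-1}\left[2ik(\mathcal G-\mathcal G^\dagger)+4k\,\mathcal G\beta\mathcal G^\dagger\right]\bar v^{-1}.$$

With (12) this becomes

$$\Gamma\equiv1-SS^\dagger=4k\kappa\,\mathcal T\mathcal T^\dagger .\tag{14}$$

Thus $\Gamma\le0$ in the superradiant band, and $0\le\Gamma\le1$ outside it.

## IV. Calculation of the thrust

### A. Quantization

The waves from infinity are populated by the bath, and those from the horizon by Hawking radiation [14,15]. Put

$$n_B=\frac1{e^{\operatorname{sgn}(\omega)(\omega-\mathsf e\mu)/T}-1},\qquad n_H=\frac1{e^{\operatorname{sgn}(\omega)\kappa/T_H}-1}.\tag{15}$$

The flux-normalized amplitudes, proportional to $\sqrt{|k|}\,c$ and $\sqrt{|\kappa|}\,a$, are uncorrelated. Their symmetrized correlators are $n_B+\frac12$ and $\frac12\coth(|\kappa|/2T_H)$ times the identity. The latter equals $\operatorname{sgn}(k\kappa)(n_H+\frac12)$.

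By (13) and (14), the outgoing symmetrized correlator is $(n_B+\frac12)(1-\Gamma)+(n_H+\frac12)\Gamma$. Removing the vacuum term leaves the occupation matrix

$$n_{\rm out}=n_B+(n_H-n_B)\,\Gamma .\tag{16}$$

### B. Total thrust

At large $r$ and fixed frequency, $T_{rr}\simeq|\partial_r\Phi|^2+k^2|\Phi|^2$, and the tangential stresses do not contribute to the flux. The cross terms between incoming and outgoing waves cancel, leaving $r^2T_{rr}\to2k^2(|b(\hat n)|^2+|c(\hat n)|^2)$. Each quantum leaving in the direction $\hat n$ therefore removes momentum $|k|\hat n$.

The incoming waves and the first term of (16) are isotropic and give no force. To justify taking $r\to\infty$ term by term, subtract the spherically symmetric problem without a mirror. By (10) and (13), the changes in $S$ and $\Gamma$ decay exponentially in both angular momenta.

A channel of unit occupation carries $d\omega/2\pi$ quanta per unit time. The thrust and net power of any stable rocket are then

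$$\boxed{\;\vec F=-\int_{|\omega|>\mathsf m}\frac{d\omega}{2\pi}\,|k|\,w\operatorname{Tr}\big(\hat n\,\mathcal T\mathcal T^\dagger\big),\qquad P=\int_{|\omega|>\mathsf m}\frac{d\omega}{2\pi}\,|\omega|\,w\operatorname{Tr}\big(\mathcal T\mathcal T^\dagger\big),\;}\tag{17}$$

where $w=4k\kappa(n_H-n_B)$. This weight is positive in the superradiant band and smooth at its edge, where $w(\omega_s)=4k_sT_H$.

For the hemisphere, $\Delta\,\mathcal G$ is the matrix $M_m^{-1}\gamma^m$ of [6]. Besides including Hawking emission, Eq. (17) corrects the result of that paper in two ways.

First, without a black hole the regular interior solution is real, so $\alpha=0$ and $\Gamma=0$. A mirror at rest in an isotropic bath thus feels no force at any frequency, as the second law requires. The nonzero background force reported in [6] cannot be physical.

Second, $U_\ell$ is not even in $\omega$, and antiparticles never superradiate. The two species need separate transmission matrices, whereas in [6] one angular sum multiplies both Bose factors.

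### C. A bound on the efficiency

Fix the black hole, the bath, the filler and a compact range of $r_0$. Given $\varepsilon>0$, choose $\varrho$ so that $w>0$ and $k/\omega\le k_s/\omega_s+\varepsilon$ on $(\mathsf m,\omega_s+\varrho)$. Since $\mathcal T\mathcal T^\dagger\ge0$, the thrust from this interval is at most $k_s/\omega_s+\varepsilon$ times its power.

We now bound the other frequencies independently of the aperture. There $k\kappa>0$, so $\Gamma=tt^\dagger$ with $t=2\sqrt{k\kappa}\,\mathcal T$ and $\|t\|\le1$.

Change the real parts of the $\Lambda_\ell$ with $\ell<L$ so that $\operatorname{Re}\Lambda_\ell\ge1$ for all $\ell$, and mark the modified operators with a tilde. For $\psi=\tilde{\mathcal G}Y_{\ell m}$, the real and imaginary parts of $\langle\psi,\tilde\Lambda\psi\rangle=\langle\psi,Y_{\ell m}\rangle$ give $\|\psi\|\le1$ and $\langle\psi,|\beta|\psi\rangle\le1$. Hence $\|\tilde tY_{\ell m}\|^2\le4|\alpha_\ell|$.

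Let $\Pi$ project on $\ell\ge L$. Both $\mathcal G-\tilde{\mathcal G}=\mathcal G(\tilde\Lambda-\Lambda)\tilde{\mathcal G}$ and $1-\Pi$ have rank at most $L^2$. So $t$ agrees with $\tilde t\,\Pi$ on a subspace of codimension at most $2L^2$. Using $\|t\|\le1$ on the complement, and then (11),

$$\operatorname{Tr}\Gamma\le2L^2+4\sum_{\ell\ge L}(2\ell+1)|\alpha_\ell|\le C(1+\omega^2).\tag{18}$$

At these frequencies $n_H-n_B$ is bounded and decays exponentially, so their contributions to $\vec F$ and $P$ are bounded. Every stable rocket of finite power therefore obeys

$$\boxed{\;|\vec F|\le\Big(\frac{k_s}{\omega_s}+\varepsilon\Big)P+C_\varepsilon,\;}\tag{19}$$

with $C_\varepsilon$ independent of the aperture. In particular, $\limsup|\vec F|/P\le k_s/\omega_s$ along any sequence of such rockets with $|\vec F|\to\infty$.

### D. The pole of the thrust

At $\omega=\omega_s$ the function $u_0(r)$ is real, and it oscillates at large $r$. Let $r_c$ be its first zero, the radius at which a closed cavity is marginally stable [4,5]. We assume that $r_c$ lies beyond the filler and that

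$$\max(V,\ \mathsf m-V)<\mathsf m\sqrt f\qquad\text{for all }r\ge r_c .\tag{20}$$

This condition rules out instabilities of the region outside the mirror, of the kind found in [16]. It holds whenever $r_c/r_+$ is large, because $V-\mathsf m(1-\sqrt f)\simeq(\mathsf eQ-\mathsf mM)/r$ and $\mathsf eQ>\mathsf mr_+>\mathsf mM$.

Take $\varrho$ small, and then $r_0$ in a small fixed interval around $r_c$. Appendix A 4 shows that no $u_\ell$ or $v_\ell$ vanishes on $\mathcal K$, except for $u_0$ in $\mathcal D$. It also shows that $\operatorname{Re}\Lambda_\ell\ge\sqrt\Delta(2\ell+1)-C$ on $\mathcal K\setminus\mathcal D$. In the disc we separate the only singular term. With $Y=Y_{00}$,

$$\Lambda=\hat\Lambda+\frac{|Y\rangle\langle Y|}{p},\qquad p=\frac{u_0}{\Delta u_0'},\qquad\hat\Lambda_\ell=\sqrt\Delta\,(2\ell+1)+O(1),\tag{21}$$

where $p$ and $\hat\Lambda$ are analytic in $\omega$.

**Small holes.** Let the aperture consist of $N$ circular holes of angular radius $\delta$, centered at fixed distinct directions $\hat n_i$. For small $\delta$, Appendix B shows that $\mathcal K\setminus\mathcal D$ contains no free mode, and that its real frequencies contribute a bounded amount to (17).

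In $\mathcal D$, the inverse $D$ of $\hat\Lambda$ on the aperture exists and has norm $O(\delta)$. The same appendix gives

$$d\equiv\langle Y,DY\rangle=\frac{Nc_\delta}{4\pi\sqrt\Delta}+O(\delta^4),\qquad\partial_{r_0}d=O(\delta^3),\qquad v^{-1}DY=\frac{c_\delta\,[A+O(\delta)]}{\sqrt{4\pi\Delta}},\tag{22}$$

the last relation for real $\omega$. The positive number $c_\delta$, defined in (B2), is the polarizability of one hole and is of exact order $\delta^3$. The radiation pattern is

$$A(\hat n)=\sum_{i=1}^N\sum_{\ell\ge0}\frac{2\ell+1}{4\pi\,v_\ell}\,P_\ell(\hat n\cdot\hat n_i).\tag{23}$$

**Stability.** Consider a free mode in $\mathcal D$ whose interior monopole part is $a_0u_0(r)Y$. The matching condition gives $\psi=-a_0\Delta u_0'\,DY$, while $\langle Y,\psi\rangle=a_0u_0$. Free modes are therefore exactly the zeros of $p+d$.

To locate them we need the derivatives of $p$ at $(\omega_s,r_c)$. Equation (3) implies

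$$\big[\Delta(u_0\,\partial_\omega u_0'-u_0'\,\partial_\omega u_0)\big]'=u_0^2\,\partial_\omega U_0 .$$

By (5), the bracket equals $-i$ at the horizon. Integrating up to $r_c$ gives

$$\partial_\omega p=\frac{J+i}{\sigma},\qquad\partial_{r_0}p=\frac1\Delta,\qquad \sigma=(\Delta u_0')^2,\qquad J=2\int_{r_+}^{r_c}\frac{r^2}{f}(\omega_s-V)\,u_0^2\,dr .\tag{24}$$

Here $\sigma$ and $J$ are finite and positive. Thus $p(\cdot,r_c)$ has a simple zero at $\omega_s$, and no other zero in $\mathcal D$ if $\varrho$ is small.

Since $d=O(\delta^3)$ is analytic in $\omega$, Rouché's theorem gives exactly one zero $\omega_p(r_0)$ of $p+d$ in $\mathcal D$. By the implicit function theorem,

$$\frac{d\operatorname{Im}\omega_p}{dr_0}=\frac{\sigma}{\Delta\,(J^2+1)}+O(\delta^3+|r_0-r_c|)>0 .\tag{25}$$

The zero therefore crosses the real axis exactly once. By (22) and (24), it does so at

$$r_*=r_c-\frac{Nc_\delta\sqrt\Delta}{4\pi}+O(\delta^4).$$

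Within our interval of radii, the rocket is stable for $r_0<r_*$ and is a bomb for $r_0>r_*$.

**The residue.** Inverting the rank-one term in (21) gives $\mathcal G=D-D|Y\rangle\langle Y|D/(p+d)$. If $\Pi_1$ projects on $\ell\ge1$, then

$$\mathcal T=v^{-1}Du^{-1}\Pi_1+\frac{v^{-1}D|Y\rangle\langle g|}{p+d},\qquad\langle g|=\frac{\langle Y|}{\Delta u_0'}-\langle Y|Du^{-1}\Pi_1 .\tag{26}$$

By (10), the first term has bounded Hilbert–Schmidt norm on the real diameter of $\mathcal D$. Its interference with the second contributes only $O(|\log(r_*-r_0)|)$ to (17).

The square of the second term is a Lorentzian, which concentrates at $\omega_*=\omega_p(r_*)$ as $r_0\uparrow r_*$. Using $\int d\omega\,|\omega-\omega_p|^{-2}=\pi/|\operatorname{Im}\omega_p|$ with (24) and (25),

$$\lim_{r_0\uparrow r_*}(r_*-r_0)\int_{\omega_s-\varrho}^{\omega_s+\varrho}\frac{d\omega}{|p+d|^2}=\pi\sigma\Delta\,[1+o(1)].$$

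Here and below $o(1)$ refers to $\delta\to0$. In that limit $\|g\|^2\to1/\sigma$ and $w(\omega_*)\to4k_sT_H$. All frequencies outside $\mathcal D$ give bounded contributions, by (18) and Appendix B. Inserting (22), we obtain

$$\boxed{\begin{aligned}\lim_{r_0\uparrow r_*}(r_*-r_0)\,\vec F&=-\frac{k_s^2\,T_H\,c_\delta^2}{2\pi}\left[\int\hat n\,|A|^2d\Omega+o(1)\right],\\[1mm] \lim_{r_0\uparrow r_*}(r_*-r_0)\,P&=\frac{k_s\omega_sT_H\,c_\delta^2}{2\pi}\left[\int|A|^2d\Omega+o(1)\right],\end{aligned}}\tag{27}$$

with $A$ evaluated at $(\omega_s,r_c)$. The interior quantities $J$ and $\sigma$ have cancelled.

### E. Optimal rockets

Define the directivity

$$\xi=\frac{\int\cos\theta\,|A|^2d\Omega}{\int|A|^2d\Omega}.$$

By (27), any design that satisfies (20) and has $\xi\neq0$ produces unbounded thrust at a fixed small $\delta$. We now construct designs with $\xi$ arbitrarily close to one.

Observe that

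$$\frac{(\omega_s-V)^2}{f}=\omega_s^2\,\frac{r-r_+}{r-r_-}<\omega_s^2 .$$

This function increases from zero and equals $\mathsf m^2$ at some $r_t>r_+$. Choose $W=k_s^2$ on $[r_t,r_W]$ and $W=0$ elsewhere. At $\omega=\omega_s$ we then have $U_0\ge0$ on $(r_+,r_W]$. So $u_0$ does not decrease there, and $r_c>r_W$. For large $r_W$, condition (20) holds.

Fix an integer $j$, and let the $\hat n_i$ become equidistributed with density proportional to $(1+\cos\theta)^j$ as $N\to\infty$. Since $1/v_\ell$ decays exponentially, $A/N$ converges in $L^2$. Its limit is this density with the $\ell$th harmonic divided by $v_\ell$.

Only $\ell\le j$ occur in the limit. By (7), $v_\ell/v_0\to1$ for each of them as $r_W\to\infty$. Taking these two limits in this order,

$$\xi\to\frac{\int_{-1}^1z(1+z)^{2j}dz}{\int_{-1}^1(1+z)^{2j}dz}=\frac{j}{j+1}.$$

Given $\varepsilon>0$, choose $j$, $r_W$ and $N$ large, in that order, and then $\delta$ small. For every $0<Q<M$ with $\omega_s>\mathsf m>0$, and every bath, this gives a family of stable rockets with

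$$\boxed{\;\lim_{r_0\uparrow r_*}|\vec F|=\infty,\qquad\lim_{r_0\uparrow r_*}\frac{|\vec F|}{P}>\frac{k_s}{\omega_s}-\varepsilon=\sqrt{1-\Big(\frac{\mathsf m\,r_+}{\mathsf eQ}\Big)^2}-\varepsilon .\;}\tag{28}$$

The coefficient $k_s/\omega_s$ in (19) is therefore optimal.

**An empty mirror with one hole.** Take $W=0$ and a single hole at the north pole, so that the mirror is a spherical cap. Let $r_+\to0$ at fixed $Q/M$, $\mathsf e$ and $\mathsf m$, which keeps $\omega_s$ fixed.

The equation $\Delta u_0'=\int_{r_+}^rU_0u_0\,dr$ shows that $r_+u_0(r)\to\sin(k_sr)/(k_sr)$. Hence $r_c\to\pi/k_s$, and (20) holds. Also $v_\ell\to i^{\ell+1}k_sh^{(1)}_\ell(\pi)$, and the exterior estimates of Appendix A are uniform in this limit.

Put $H_\ell=|\pi h_\ell^{(1)}(\pi)|^2$. The spherical Bessel identity $j_{\ell+1}y_\ell-j_\ell y_{\ell+1}=z^{-2}$ gives $\operatorname{Re}(\bar v_\ell v_{\ell+1})\to r_c^{-2}$. Integrating (23) with the Legendre recursion, we find

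$$\xi=\frac{\sum_\ell2(\ell+1)\operatorname{Re}\,(\bar v_\ell v_{\ell+1})^{-1}}{\sum_\ell(2\ell+1)|v_\ell|^{-2}}\ \longrightarrow\ \frac{\sum_\ell2(\ell+1)/(H_\ell H_{\ell+1})}{\sum_\ell(2\ell+1)/H_\ell}>0 .\tag{29}$$

The first terms, $H_0,\dots,H_5\approx1,\ 1.10,\ 1.40,\ 2.30,\ 6.20,\ 32.3$, give $\xi\approx0.57$. A bare spherical cap around a sufficiently small black hole thus has unbounded thrust, at about 57% of the optimal efficiency.

## V. Discussion

We found the thrust of the superradiant rocket for an arbitrary aperture. Closing the mirror down to a few small holes turns a cavity resonance into a true pole, approached through stable configurations. Maximizing the thrust is therefore not a well-posed problem in the linear theory. Maximizing the thrust per unit power at large thrust is well posed, and the answer is the speed of the fastest superradiant particle.

The residue (27) also shows how the two emission mechanisms cooperate. It is proportional to $T_H$ and, at leading order, independent of the bath. Hawking noise seeds the cavity mode, and superradiance compensates its losses. The flux balance $\langle\psi,(\alpha+\beta)\psi\rangle=0$ at threshold shows that $\omega_s-\omega_*$ is positive and of order $\delta^6$. The entropy gained by the black hole per emitted quantum, $(\omega_s-\omega_*)/T_H$, is then arbitrarily small.

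These statements concern a probe field and a rigid mirror, as in [6], and stability means mode stability. The build-up time $1/|\operatorname{Im}\omega_p|$ diverges together with the thrust, so discharge and backreaction will cut off the pole in a real device. We have not determined whether the hemisphere itself can reach a threshold, or whether the optimum (28) can be approached without a filler. The rotating case also remains open.

## Appendix A: RADIAL ESTIMATES

### 1. Sign of the exterior derivative

The function $v_\ell(r)$, defined with $W=0$, is analytic for $\operatorname{Re}r>r_+$. Suppose it decays along the ray $r=r_1+e^{i\vartheta}s$, $s\geq0$, where $r_1\ge r_0$ and $\vartheta$ is $0$ or $\pi/4$. Integrating (3) by parts gives

$$-\Delta v_\ell'\bar v_\ell\big|_{r_1}=\int_0^\infty\left(e^{-i\vartheta}\Delta\,|\partial_sv_\ell|^2+e^{i\vartheta}U_\ell\,|v_\ell|^2\right)ds.\tag{A1}$$

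On the ray $0\le\arg\Delta\le2\vartheta$, so the first term has positive real part. If $\operatorname{Re}(e^{i\vartheta}U_\ell)\ge0$ there, then $v_\ell(r_1)\ne0$ and $\operatorname{Re}\Lambda^+_\ell(r_1)>0$.

On $\mathcal K$ we have $\lambda=\lambda_0+O(|k|^2)$, with $\lambda_0=2\mathsf m(\mathsf eQ-M\mathsf m)>0$. For $\pi/3\le\arg k\le\pi/2$ we take $\vartheta=0$. Since $-\operatorname{Re}k^2\ge|k|^2/2$, Eq. (6) gives

$$\operatorname{Re}U_\ell\ge\ell(\ell+1)+\lambda_0r-C.\tag{A2}$$

For $-\pi/16\le\arg k\le\pi/3$ we take $\vartheta=\pi/4$. The terms of $\operatorname{Re}(e^{i\pi/4}U_\ell)$ that grow with $s$ are

$$|k|^2s^2\cos(2\arg k-\pi/4)+s\,(2r_1\operatorname{Im}k^2-\operatorname{Im}\lambda).$$

The cosine is at least $\cos(5\pi/12)$. Completing the square,

$$\operatorname{Re}(e^{i\pi/4}U_\ell)\ge\frac{\ell(\ell+1)}{\sqrt2}+r_1\operatorname{Re}(e^{i\pi/4}\lambda)-C\left(1+|\omega|^2+|k|^2r_1^2\right),\tag{A3}$$

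with $C$ independent of $r_1$. This also holds for all real $|\omega|>\mathsf m$, where the term linear in $s$ vanishes. For $\omega<-\mathsf m$ we apply (A1) to the conjugate solution.

Hence $\operatorname{Re}\Lambda_\ell^+(r_1)>0$ in two situations:

(a) $r_1$ is bounded and $\ell\ge C(1+|\omega|)$;

(b) $r_1$ is large and fixed, $\omega\in\mathcal K$ is close enough to $\mathsf m$, and $\ell$ is arbitrary.

### 2. Proof of (10)

Let $\tau=\int_{r_+}^r\Delta^{-1/2}dr$ and $\zeta=\ell\tau$. For bounded $\omega$ and $\zeta$, Eq. (3) tends as $\ell\to\infty$ to the modified Bessel equation of order $\nu=-i\kappa/2\pi T_H$. For small $\varrho$ we have $\operatorname{Re}\nu>-\frac12$, and the Frobenius series of $u_\ell$ converges uniformly to that of $I_\nu(\zeta)$, up to normalization.

At a large fixed $\zeta_0$, it follows that $\operatorname{Re}(\bar u_\ell u_\ell')>0$ for all large $\ell$. For real $\omega$ we also get $|u_\ell|\ge1/C$ there. Beyond $\zeta_0$ we have $\operatorname{Re}U_\ell\ge\ell^2-C/\tau^2>0$. The identity

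$$(\Delta\bar R_\ell R_\ell')'=\Delta|R_\ell'|^2+U_\ell|R_\ell|^2\tag{A4}$$

then keeps $\operatorname{Re}\Lambda_\ell^->0$ up to $r_0$.

On a fixed interval ending at $r_0$, put $z=\Lambda^-_\ell/\sqrt\Delta$ and $l=\ell+\frac12$. The Riccati equation is

$$\partial_\tau z=l^2-z^2-\frac{\Delta'}{2\sqrt\Delta}\,z+O(1).$$

Because $\operatorname{Re}z>0$, the variable $y=(z-l)/(z+l)$ satisfies $|y|\le1$ and $\partial_\tau y=-2ly+O(1)$. Thus $y=O(1/l)$ after any fixed distance, which means $z=l+O(1)$. The same argument, run inwards and using (a), applies to $\Lambda^+_\ell$.

These logarithmic derivatives show that $|u_\ell(r_0)|\ge e^{\ell/C}/C$ for real $\omega$, and that $|v_\ell(r_0)|\ge e^{\ell/C}|v_\ell(2r_0)|$. Finally, $|k|/|v_\ell(2r_0)|^2=|\operatorname{Im}\Lambda_\ell^+(2r_0)|=O(1)$, which gives the bound on $\beta_\ell$.

### 3. Proof of (11)

By (a), only the interior needs to be treated. Set $r_+=1$ and $\chi=ru_\ell$. Then $\chi_{xx}=q\chi$, with

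$$q=f\left(\frac{\ell(\ell+1)}{r^2}+\mathsf m^2+W+\frac{f'}r\right)-(\omega-V)^2 .$$

For $\ell\ge C(1+|\omega|)$, the function $q$ increases from $-\kappa^2$ to a zero $x_1$ near the horizon, and is positive from there to the mirror. On the last three unit intervals in $x$ it exceeds $s^2$, where $s$ is a fixed positive multiple of $\ell$. Enlarging $C$, we may assume $s^3>4+2|\kappa|$.

The quantity $|\chi_x|^2-q|\chi|^2$ has derivative $-q_x|\chi|^2$ and starts at $2\kappa^2$. Hence $|\chi_x(x_1)|\le\sqrt2|\kappa|$. The modulus $\rho=|\chi|$ obeys

$$\rho_{xx}=q\rho+\frac{\kappa^2}{\rho^3},$$

so it is convex beyond $x_1$, and $\rho_x\ge-\sqrt2|\kappa|$ there.

On the last three intervals, $\rho_{xx}\ge s^2\rho+\kappa^2/\rho^3\ge s^{3/2}|\kappa|^{1/2}$. After the first of them $\rho_x>0$, and after the second $\rho\ge|\kappa|^{1/2}$. After the third, comparison with $\rho_{xx}=s^2\rho$ gives $\rho\ge|\kappa|^{1/2}\cosh s$ and $\rho_x/\rho\ge s\tanh s$.

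Since $|\alpha_\ell|=r_0^2|\kappa|/\rho^2$ and $\operatorname{Re}\Lambda^-_\ell=r_0^2\rho_x/\rho-r_0f$, this proves (11).

### 4. Low angular momenta near $r_c$

Suppose $u_\ell(r_c)=0$ with $\operatorname{Im}\omega\ge0$. A real $\kappa\neq0$ is excluded by the flux. Otherwise, multiply (3) by $\bar u_\ell$ and integrate. Writing $u_s$ for $u_0$ at frequency $\omega_s$, which is positive on $[r_+,r_c)$, we get

$$\int_{r_+}^{r_c}\left(\Delta u_s^2\,\Big|\Big(\frac{u_\ell}{u_s}\Big)'\Big|^2+\ell(\ell+1)|u_\ell|^2\right)dr=\int_{r_+}^{r_c}\left[\kappa^2+2\kappa(\omega_s-V)\right]\frac{r^2|u_\ell|^2}{f}\,dr .$$

For $\operatorname{Im}\kappa>0$ this is a real quadratic equation in $\kappa$ with nonnegative discriminant, a contradiction. For $\kappa=0$ it forces $\ell=0$. The only interior zero is therefore $\ell=0$, $\omega=\omega_s$.

For the exterior we use (20), which persists for radii slightly below $r_c$. There are three cases in the closed upper half plane.

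- If $0\le\operatorname{Re}\omega\le\mathsf m$, then $\operatorname{Re}U_\ell>0$ outside the mirror, and (A1) with $\vartheta=0$ gives $v_\ell\ne0$.
- If $\operatorname{Re}\omega>\mathsf m$ and $\operatorname{Im}\omega>0$, then $\operatorname{Im}U_\ell<0$ there, with the same conclusion.
- If $\omega>\mathsf m$ is real, the flux gives $v_\ell\ne0$.

Near the branch point, (b) gives $\operatorname{Re}\Lambda_\ell^+(r_1)>0$. By (20) and continuity, $\operatorname{Re}U_\ell>0$ on $[r_0,r_1]$. Equation (A4) then gives $\operatorname{Re}\Lambda^+_\ell(r_0)>0$.

Elsewhere, continuity and compactness bound the finitely many $\Lambda^\pm_\ell$ not covered by (10), apart from $\Lambda_0^-$ in $\mathcal D$. For small $\varrho$ this includes the lower half of $\mathcal D$. This proves (21) and the statements preceding it.

## Appendix B: SMALL HOLES

The Poisson kernel of the unit ball gives the standard identity

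$$E(\psi)\equiv\sum_{\ell m}(2\ell+1)|\psi_{\ell m}|^2=\|\psi\|^2+\frac1{2\pi}\iint\frac{|\psi(\hat n)-\psi(\hat n')|^2}{|\hat n-\hat n'|^3}\,d\Omega\,d\Omega' .\tag{B1}$$

Let $\psi$ be supported in the holes. Restricting $\hat n'$ to the mirror shows that $\|\psi\|^2\le C\delta\,E(\psi)$. The Cauchy–Schwarz inequality gives $\|\psi\|_{L^1}\le C\delta\|\psi\|$.

For small $\delta$, it follows that $\operatorname{Re}\langle\psi,\Lambda\psi\rangle\ge\frac12\sqrt\Delta\,E(\psi)$ on $\mathcal K\setminus\mathcal D$. There are thus no free modes there, and $\|\mathcal G\|\le C\delta$. At the real frequencies $\omega>\mathsf m$ of this set, (9) gives $\|\beta^{1/2}\mathcal G\|^2\le\|\mathcal G\|+\|\alpha\|\,\|\mathcal G\|^2$. Therefore

$$|\operatorname{Tr}\Gamma|\le4\,\|\beta^{1/2}\mathcal G\|^2\sum_\ell(2\ell+1)|\alpha_\ell|\le C .$$

The same coercivity holds for $\hat\Lambda$ on $\mathcal D$. It gives $\|D\|\le C\delta$ and $E(DY)+E(D^\dagger Y)\le C\delta^3$.

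Let $\phi_i$ be supported in the $i$th hole and solve $(2\ell+1)\phi_i=1$ there. Define

$$c_\delta=\int\phi_i\,d\Omega=E(\phi_i)=\max_\phi\frac{\left|\int\phi\,d\Omega\right|^2}{E(\phi)},\tag{B2}$$

where the maximum is over functions supported in one hole. By rotational symmetry $c_\delta$ does not depend on $i$. The inequalities above give $c_\delta\le C\delta^3$, $\|\phi_i\|\le C\delta^2$ and $\|\phi_i\|_{L^1}\le C\delta^3$. The trial function $\max(\delta-\theta,0)$, with $\theta$ measured from the center of the hole, gives $c_\delta\ge\delta^3/C$.

Set $\psi_0=\sum_i\phi_i/\sqrt{4\pi\Delta}$. The kernel in (B1) is bounded between different holes, and the remainder in (21) is a bounded operator. So $\hat\Lambda\psi_0-Y$ has norm $O(\delta^2)$ on the aperture. Consequently $\|DY-\psi_0\|=O(\delta^3)$ and $\|DY-\psi_0\|_{L^1}=O(\delta^4)$.

Across one hole, $Y_{\ell m}$ varies by at most $C\delta(1+\ell)^{3/2}$. Hence

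$$\langle Y_{\ell m},DY\rangle=\frac{c_\delta}{\sqrt{4\pi\Delta}}\sum_i\bar Y_{\ell m}(\hat n_i)+O\!\left(\delta^4(1+\ell)^{3/2}\right).$$

The case $\ell=0$ is the first relation in (22). Dividing by $v_\ell$ and using (10) gives the third.

Finally, $\partial_{r_0}\Lambda_\ell^\mp=\pm[U_\ell-(\Lambda_\ell^\mp)^2/\Delta]$, so (10) implies $\partial_{r_0}\hat\Lambda_\ell=O(\ell+1)$. Therefore

$$|\partial_{r_0}d|=\left|\langle D^\dagger Y,(\partial_{r_0}\hat\Lambda)DY\rangle\right|\le C\sqrt{E(D^\dagger Y)\,E(DY)}=O(\delta^3),$$

which is the second relation in (22).
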